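\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
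\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Generally covariant extension of Wightman theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a quantum field theory given on $d$-dimensional Minkowski space by the Wightman axioms, without a Lagrangian, can be coupled to a curved metric. Assuming a stress tensor and subexponential energy bounds, we answer this to all orders in the metric perturbation. The diffeomorphism Ward identity for $n$ stress tensors is obstructed by exactly one class of closed local $(d+2-2n)$-forms, so only the orders $n\le d/2+1$ matter.

In four dimensions, a causal, unitary and generally covariant S-matrix exists to all orders if and only if it exists to second order. It always exists if every closed two-form field with vanishing vacuum expectation value has a local potential.

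The proof uses neither Wick's theorem nor an operator product expansion. The test functions are of Gevrey type.
\end{abstract}

\section{Introduction}

Quantum field theory on curved space-times deals with theories that are defined for all metrics at once and depend on the metric locally and covariantly \cite{BFV,HW02}. Most theories, however, are first given on Minkowski space. It is usually taken for granted that a theory with a stress tensor $\Theta$ can be moved to the metric $\eta+h$ by switching on the interaction $\frac12\int\Theta^{\mu\nu}h_{\mu\nu}$ and correcting it order by order.

In the approach of Epstein and Glaser \cite{EG} this is a question about extending distributions. Bahns and Wrochna \cite{BaWr} proposed to regard renormalisation conditions as equations which the extension has to solve. They studied such \emph{on-shell extensions} for numerical distributions, and asked for an operator-valued theory that would not rely on Wick's theorem. We develop one in order to solve the following problem.

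\begin{quote}
Let $\Theta$ be the stress tensor of a Wightman theory. Extend the time-ordered products of $\Theta$ to coinciding points, for every number of factors, in such a way that their generating functional $S(h)$ is causal, unitary, Poincar\'e covariant, and invariant under diffeomorphisms acting on $\eta+h$.
\end{quote}

For perturbations of the free scalar field in dimension $d>2$, the corresponding identity was proved by Hollands and Wald \cite{HW05}; see \cite{Zahn} for background gauge fields and \cite{BDFR} for the relation to the Master Ward Identity. These proofs rest on the Wick expansion. The classification of gravitational anomalies \cite{AGW,BDK,BBH} likewise starts from classical fields. Model-independent treatments such as \cite{GJ} assume that equal-time commutators exist. For general Wightman fields, even the definition of time-ordered products is an old problem \cite{Steinmann,EE}, recorded as open in \cite{KQR}. Operator product expansions are known to exist under additional phase space conditions \cite{Bostelmann}, which we do not impose.

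\medskip
Our main result is Theorem \ref{thm:main}. Let $d\geq3$. A solution of the problem up to order $n-1$ determines a cohomology class $o_n$ of closed local $(d+2-2n)$-forms, and it extends to order $n$ if and only if $o_n=0$. In particular nothing can go wrong beyond the order $d/2+1$. If the theory has no conserved currents of higher form degree, the only possible obstruction is the numerical anomaly of \cite{AGW}, which requires $d\equiv2 \pmod 4$. For $d=3,4$ the whole problem is decided by the single class $o_2$. Any given finite set of local tensor fields can be carried along to the curved metric at no further cost.

The proof has three ingredients. First, an entire function of order less than one, applied to the time derivative, is a local operator, and yet it may decay along a half-line. By positivity of the energy it then acts as a strictly local ultraviolet cutoff. This yields local counterterms in any theory. Second, we show that the complex Lorentz group acts on pointlike fields, so that covariance can be restored by averaging over its compact form. Third, we compute the obstruction by a descent argument whose coefficients are the quantum fields themselves.

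The statements concern formal power series in $h$. The time-ordered products are strictly localizable in the sense of Jaffe \cite{Jaffe}; we do not claim that they are tempered.

\medskip
Section \ref{sec:prelim} fixes the assumptions and collects facts on local fields and charges. Section \ref{sec:ext} contains the extension theorem for operator-valued distributions. Lorentz covariance is treated in Section \ref{sec:lorentz}, and general covariance in Section \ref{sec:ward}. Section \ref{sec:outlook} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $M=\R^d$, $d\ge3$, with the metric $\eta$ of signature $(-,+,\dots,+)$. We write $J^\pm(V)$ for the causal future and past of $V$, $J(V)$ for their union, and $V'$ for the interior of the spacelike complement. The letters $\rho,\sigma,\beta,\gamma$ denote exponents in $(0,1)$, and $C,c$ denote positive constants which may change from line to line.

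For $f(x)=\int\hat f(p)e^{ip\cdot x}dp$ set
\[
\|f\|_\rho=\int|\hat f(p)|\,e^{|p|^\rho}dp .
\]
Our test functions form the space $\cG$ of compactly supported $f$ with $\|f\|_\rho<\infty$ for all $\rho$. By the Denjoy--Carleman theorem, $\cG$ admits partitions of unity. The norms are translation invariant and submultiplicative. Moreover $\|e^{ip\cdot x}f\|_\rho\le e^{|p|^\rho}\|f\|_\rho$ for real $p$, and $\|x^\alpha f\|_\rho\le C^{|\alpha|+1}$ for fixed $f$.

If $\rho<\sigma$ and $\kappa=\rho\sigma/(\sigma-\rho)$, then for $z,t\ge0$ and $\ell>0$
\begin{equation}\label{eq:scale}
(zt)^\rho\le t^\sigma+z^\kappa,\qquad\text{hence}\qquad \|f(\cdot/\ell)\|_\rho\le e^{\ell^{-\kappa}}\|f\|_\sigma .
\end{equation}
Next, $t^N\le(2N/\beta)^{N/\beta}e^{t^\beta/2}$ and $N!\ge(N/e)^N$. Thus for given $C$ and $\beta$ there is $c$ such that
\begin{equation}\label{eq:taylor}
\frac{(C\ell t)^N}{N!}\le e^{-N}e^{t^\beta/2}\qquad\text{for } t\ge0,\quad 0\le N\le c\,\ell^{-\beta/(1-\beta)} .
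\end{equation}

Let $U$ be a continuous unitary representation of the connected Poincar\'e group with the spectrum condition and a unique vacuum $\Omega$. Its Hamiltonian is $H$, and $\alpha_y$ denotes conjugation with the translation $U(y)$. A \emph{form} $X$ is a sesquilinear form on the vectors of bounded energy. We set
\[
\|X\|_\rho=\big\|e^{-(1+H)^\rho}Xe^{-(1+H)^\rho}\big\|,\qquad X_{lm}=\Pi_lX\Pi_m,
\]
where $\Pi_l$ is the spectral projection of $1+H$ for $[l,l+1)$. One has $\|X_{lm}\|\le Ce^{l^\rho+m^\rho}\|X\|_\rho$. Conversely, a bound $\|X_{lm}\|\le e^{C(l^\rho+m^\rho)}$ controls $\|X\|_\beta$ for every $\beta>\rho$.

A form with a finite norm extends to $\cD=\bigcap_\rho\operatorname{Dom}e^{H^\rho}$. An \emph{operator} will mean a linear map $\cD\to\cD$ whose adjoint also maps $\cD$ to $\cD$.

\subsection{Fields and distributions}

A \emph{distribution} on $M^n$ is a linear map $T$ from $\cG(M^n)$ to forms which is translation covariant, $\alpha_yT(f)=T(f(\cdot-y))$, and satisfies for some $\rho$
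\[
\|T(f)\|_\rho\le C_K\|f\|_\rho\qquad(\supp f\subset K,\ K\text{ compact}).
\]
We call $\rho$ an \emph{order} of $T$. For instance, a form $B$ with a finite norm defines the distribution $B(g)=\int g(y)\alpha_yB\,dy$ on $M$.

\begin{lemma}\label{lem:transfer}
If $T$ has order $\rho<\sigma$, then for $f$ supported in a fixed compact set
\begin{equation}\label{eq:transfer}
\|T(f)_{lm}\|\le Ce^{l^\rho+m^\rho-c|l-m|^\sigma}\|f\|_\sigma .
\end{equation}
In particular $T(f)$ is an operator. If $T,T'$ are distributions, then $f\otimes g\mapsto T(f)T'(g)$ extends uniquely to a distribution $TT'$.
\end{lemma}
\begin{proof}
We have $(\ad H)^NT(f)=T((i\partial)^Nf)$, where $\partial$ is the sum of the time derivatives, and $\|\partial^Nf\|_\rho\le C(CN^{1/\sigma})^N\|f\|_\sigma$. On the block $(l,m)$ with $|l-m|\ge2$, the map $\ad H$ has an inverse of norm at most $(|l-m|-1)^{-1}$. Optimizing in $N$ gives \eqref{eq:transfer}.

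Summing over the intermediate block gives $\|T(f)T'(g)\|_\sigma\le C\|f\|_\sigma\|g\|_\sigma$. The extension is
\begin{equation}\label{eq:product}
(TT')(f)=\int\hat f(p,p')\,T(\psi e^{ip\,\cdot})\,T'(\psi'e^{ip'\cdot})\,dp\,dp',
\end{equation}
where $\psi\otimes\psi'=1$ near $\supp f$.
\end{proof}

Let $W=\{x^1>|x^0|\}$ and let $U_s$ be the boosts which preserve $W$. We make the following assumptions.

\begin{itemize}
\item[(A1)] There is a family of tensor fields $\phi$, closed under adjoints and commuting at spacelike separation, whose components are forms with $\|\phi\|_{\rho_0}<\infty$ for some $\rho_0<1$. For nonempty open $V$, the vector $\Omega$ is cyclic for the unital algebra $\cP(V)$ spanned by their products, smeared with functions in $\cG(V^n)$.
\item[(A2)] There is an antiunitary involution $J$ which fixes $\Omega$, acts on $U$ by the reflection of $x^0$ and $x^1$, and satisfies $J\cP(W)J=\cP(W')$ and
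\[
U_{i\pi}A\Omega=JA^*\Omega,\qquad A\in\cP(W).
\]
\end{itemize}

The bound in (A1) is a generalized $H$-bound as in \cite{DSW}. It is weaker than the polynomial bounds of \cite{FH}. For Wightman fields, cyclicity is the Reeh--Schlieder theorem, and (A2) is the theorem of Bisognano and Wichmann \cite{BiWi}, for a suitable orientation of $s$. The latter is written for $d=4$; in other dimensions the reader may regard (A2) as a hypothesis.

The next lemma is a version of Borchers' transitivity of locality \cite{Borchers}. Put $\fs=JU_{i\pi}$.

\begin{lemma}\label{lem:borchers}
Let $X$ and $Y$ be operators commuting with $\cP(W')$ and $\cP(W)$ respectively. Then $\fs X\Omega=X^*\Omega$, $\fs^*Y\Omega=Y^*\Omega$ and $[X,Y]=0$.
\end{lemma}
\begin{proof}
The space $\cP(W)\Omega$ is dense and boost invariant, hence a core for $\fs$. For $A\in\cP(W)$ we have $\bra\fs A\Omega,Y\Omega\ket=\bra Y^*\Omega,A\Omega\ket$, so $\fs^*Y\Omega=Y^*\Omega$. The claim on $X$ follows by conjugation with $J$. Together they give $\bra\Omega,[X,Y]\Omega\ket=0$. Now replace $X$ by $AXA'$ with $A,A'\in\cP(W)$ and use cyclicity.
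\end{proof}

A form $B$ with a finite norm is \emph{pointlike} if $[\phi(g),B]=0$ for all $\phi$ and all $g$ supported in $\{0\}'$. We denote by $\cB$ the space of pointlike forms. Those with $\|B\|_\beta<\infty$ form a Banach space $\cB^\beta$. The space $\cB$ is stable under derivatives, that is, under commutators with the momenta.

A distribution $T$ is \emph{local} if $[\phi(g),T(f)]=0$ whenever $\supp f\subset((\supp g)')^n$. Products of local distributions are local. A \emph{contact term} is a local distribution supported on the diagonal $x_1=\dots=x_n$. We use the coordinates $x_n$ and $z=(x_1-x_n,\dots,x_{n-1}-x_n)$, and write $f=\int\tilde f(x_n,p)e^{ip\cdot z}dp$.

\begin{lemma}\label{lem:contact}
The contact terms are exactly the distributions
\begin{equation}\label{eq:symbol}
Z(f)=\int dy\ \alpha_y\Big(\int\hat Z(p)\tilde f(y,p)\,dp\Big),
\end{equation}
where, for some $\beta$, the \emph{symbol} $\hat Z:\C^{d(n-1)}\to\cB^\beta$ is entire and $\|\hat Z(p)\|_\beta\le Ce^{|p|^\beta}$.
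\end{lemma}
\begin{proof}
First let $X$ be a local distribution on $M$ of order $\rho$, with constant $C_0$ on the unit ball. The momentum transfer of the block $(l,m)$ lies in a ball of radius $r=C(l+m)$. Choose $w$ such that $\int w(y)e^{ip\cdot y}dy$ is a smooth cutoff, equal to $1$ for $|p|\le r+1$ and to $0$ for $|p|\ge r+2$. A partition of unity on unit balls defines $B_{lm}:=X(w)_{lm}$ and bounds it by $CC_0e^{C(l+m)^\rho}$. Since $X(g)_{lm}=X(w*g)_{lm}=B(g)_{lm}$, we get $X(g)=B(g)$ with $\|B\|_\beta\le CC_0$ for $\beta>\rho$. Locality of $X$ gives $B\in\cB$.

Apply this to $X(g)=Z\big(g(x_n)\psi(z/\ell)e^{ip\cdot z}\big)$, where $\psi=1$ near $0$, and call the resulting form $\hat Z(p)$. It does not depend on $\ell$. By \eqref{eq:scale} and the exponential series, $C_0\le C\exp(\ell^{-\kappa}+C\ell|p|)$. The choice $\ell=(1+|p|)^{-1/(1+\kappa)}$ gives the stated growth, and \eqref{eq:symbol} follows by continuity.

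Conversely, \eqref{eq:symbol} defines a distribution. Expanding $\hat Z$ in its Taylor series shows that the inner integral depends only on the germ of $f$ at $(y,\dots,y)$. So $Z$ is a contact term.
\end{proof}

\subsection{The stress tensor}

Let $\Theta^{\mu\nu}\in\cB$ be a hermitian, symmetric and conserved tensor field. With $\cK\xi=L_\xi\eta$, conservation means $\Theta(\cK\xi)=0$ for all test vector fields $\xi$. Let $\fp$ be the space of Killing fields $\xi(x)=\lambda x+a$.

Given $\xi\in\fp$ and a closed double cone $\cO$, choose a test vector field $\xi'$ equal to $\xi$ near $\cO$. Then choose a test tensor $h_\xi$ with
\begin{equation}\label{eq:hxi}
h_\xi=\cK\xi'\ \text{ near }J^+(\cO),\qquad h_\xi=0\ \text{ near }J^-(\cO).
\end{equation}
The operator $q_\xi=\frac12\Theta(h_\xi)$ is the usual local charge. Two choices of $h_\xi$ differ near $J(\cO)$ by $\cK\zeta$ for a test vector field $\zeta$. By Lemma \ref{lem:borchers}, $[q_\xi,X]$ is therefore independent of the choices if $X$ commutes with $\cP(\cO')$. Our last assumption says that $\Theta$ is a stress tensor of the theory.

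\begin{itemize}
\item[(A3)] If $\xi\in\fp$ and $\supp g\subset\cO$, then $i[q_\xi,\phi(g)]=\frac{d}{dt}U(e^{t\xi})\phi(g)U(e^{t\xi})^{-1}\big|_{t=0}$.
\end{itemize}

We need the same identity for time-ordered products. The first step of the proof is a form of Goldstone's theorem, cf.\ \cite{ES}.

\begin{lemma}\label{lem:noether}
Let $T$ be a local, Poincar\'e covariant tensor distribution on $M^n$. Then
\[
i[q_\xi,T(f)]=-T(L_\xi f)\qquad\text{for }\xi\in\fp,\ \supp f\subset\cO^n,
\]
where $L_\xi$ acts on all arguments as a derivation.
\end{lemma}
\begin{proof}
We first show that $\bra\Omega,[q_\xi,X]\Omega\ket=0$ for every operator $X$ commuting with $\cP(\cO')$. Let $\mathsf m$ be the mass operator. For a bounded real Borel function $F$ put
\[
C_F(h)=\bra\Theta(\bar h)\Omega,F(\mathsf m^2)X\Omega\ket-\bra F(\mathsf m^2)X^*\Omega,\Theta(h)\Omega\ket .
\]
This is a conserved tensor. Since $F(\mathsf m^2)$ commutes with $\fs$, Lemma \ref{lem:borchers} applied to all wedges containing $\cO$ shows that $C_F$ is supported in $J(\cO)$.

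The map $F\mapsto C_F(h_\xi)$ is a finite measure on $[0,\infty)$. If $F(t)=tG(t)$, then $C_F(h_\xi)=C_G(\Box h_\xi)$. This vanishes, because $\Box h_\xi$ satisfies \eqref{eq:hxi} for the zero Killing field. Hence only $F=1_{\{0\}}$ contributes.

The vacuum drops out of $C_F$. On the light cone, the Fourier transform of the two-point function of $\Theta$ is given by a positive semidefinite hermitian form $N_p$ on symmetric tensors, invariant under the stabilizer of $p$. The null rotations fixing $p$ are unipotent, so they act trivially modulo the kernel of $N_p$. Thus $N_p(h,h)$ depends only on $p^\mu p^\nu h_{\mu\nu}$ and $\eta^{\mu\nu}h_{\mu\nu}$, and conservation removes the second. For $F=1_{\{0\}}$ it follows that $C_F$ is traceless and $\partial^\lambda C_F^{\mu\nu}=\partial^\mu C_F^{\lambda\nu}$. Since $\cO'$ is connected, integrating twice gives
\[
C_F^{\mu\nu}=(\partial^\mu\partial^\nu-\eta^{\mu\nu}\Box)D,\qquad\supp D\subset J(\cO).
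\]
This differential operator annihilates $\cK\xi'$, so $C_F(h_\xi)=0$. This proves the claim.

Now let $A\in\cP(M)$, enlarge $\cO$, and apply the claim to $AT(f)$. Comparing with the invariance of $\Omega$ and using (A3), we get $\bra\Omega,AY\Omega\ket=0$ for $Y=i[q_\xi,T(f)]+T(L_\xi f)$. Thus $Y\Omega=0$. Since $Y$ commutes with the algebra of a distant wedge, $Y=0$.
\end{proof}

\section{Extension of operator-valued distributions}\label{sec:ext}

\subsection{Tame distributions}

The usual extension procedure subtracts the Taylor polynomial of the test function, multiplied by a fixed cutoff. For operator-valued distributions the result need not be local, since the subtracted operators are spread over the support of the cutoff. We will subtract pointlike forms instead. Put
\[
\dist_\beta X=\inf\{\|X-B\|_\beta:\ B\in\cB\}.
\]

\begin{definition}\label{def:tame}
A local distribution $T$ on $M^n$ is \emph{tame} if there is $\sigma$ with the following property. For every $a>0$ there are $\beta$ and $C$ such that
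\[
\dist_\beta T(f)\le Ce^{-\ell^{-a}}\|f\|_\sigma
\]
whenever $0<\ell\le1$ and $f$ is supported in the ball of radius $\ell$ about $0\in M^n$.
\end{definition}

It is essential that $\sigma$ does not depend on $a$. By \eqref{eq:scale}, a cutoff at scale $\ell$ then costs a factor $e^{\ell^{-\kappa}}$ with $\kappa$ fixed, which is absorbed by increasing $a$.

\begin{lemma}\label{lem:translate}
For all $\beta$ and $a$ there are $\beta'$ and $C$ such that
\[
\dist_{\beta'}\alpha_yX\le\dist_\beta X+Ce^{-\ell^{-a}}\|X\|_\beta\qquad(|y|\le\ell\le1).
\]
In particular, contact terms are tame.
\end{lemma}
\begin{proof}
It suffices to consider $X\in\cB^\beta$. The Taylor polynomial of $y\mapsto\alpha_yX$ of degree $N-1$ is pointlike, and the blocks of the remainder are bounded by $(C\ell(l+m))^N\|X_{lm}\|/N!$. Apply \eqref{eq:taylor} with an exponent close to $1$ and with $N$ maximal. The second claim follows from \eqref{eq:symbol}.
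\end{proof}

\subsection{A local cutoff}

\begin{lemma}\label{lem:cutoff}
Let $\frac12<\gamma<1$. For $\mu\ge1$ there is an entire function $k$ such that, with constants independent of $\mu$:
\begin{enumerate}
\item $|k(z)|\le Ce^{C|z|^\gamma}$ for $z\in\C$;
\item $|1-k(z)|\le2^{-\mu^\gamma}$ for $|z|\le\mu$;
\item $|k(t)|+|k'(t)|\le C\min\big(1,e^{C\mu^\gamma-ct^\gamma}\big)$ for $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product $k_1(z)=\prod_{r\ge1}(1-z/r^{1/\gamma})$ has order $\gamma$ and finite type. Its indicator is $\pi\cos(\gamma(\theta-\pi))/\sin\pi\gamma$ for $0\le\theta\le2\pi$, see \cite[Ch.~4]{Boas}. As $\gamma>\frac12$, it is negative near $\theta=0$. So $k_1$ is $O(e^{-c|z|^\gamma})$ in a sector around the positive axis.

Let $|k_1|$ attain its maximum over $[0,\infty)$ at $t_0$, and put $k_0(z)=k_1(z+t_0)^2/k_1(t_0)^2$. Then $k_0(0)=1$ and $0\le k_0\le1$ on $[0,\infty)$. Choose $\delta>0$ with $|1-k_0(z)|\le\frac1{16}$ for $|z|\le\delta$. With $N=\lceil\mu^\gamma\rceil$ set
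\[
k(z)=Q\big(k_0(\delta z/\mu)\big),\qquad Q(y)=(2N+1)\binom{2N}{N}\int_0^y t^N(1-t)^Ndt .
\]
We have $1-Q(y)=Q(1-y)$ and $|Q(y)|\le(2N+1)|y|\big(4|y|(1+|y|)\big)^N$, which gives 1 and 2. On $[0,1]$ we also have $0\le Q\le1$ and $0\le Q'(y)\le(2N+1)\min(1,(4y)^N)$. Since $N/\mu$ is bounded, this gives 3.
\end{proof}

For a form $Y$ put $Y^k=k(\ad H)Y$. Writing $k$ times a smooth cutoff as a Fourier integral, we get
\begin{equation}\label{eq:mult}
\|(Y^k)_{rm}\|\le C\,\|k\|_{C^1[r-m-2,\,r-m+2]}\,\|Y_{rm}\| .
\end{equation}
If $Y\in\cB^\beta$, the power series for $Y^k$ converges in $\cB^{\beta'}$ for $\beta'>\max(\beta,\gamma)$, by property 1. So $Y^k$ is again pointlike. By property 3 it can hardly raise the energy by more than $C\mu$, and this allows us to multiply it from the left by another form.

\begin{proposition}\label{prop:product}
The product of two tame distributions is tame.
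\end{proposition}
\begin{proof}
Let $T,T'$ be tame and of order $\rho$, and let $\sigma>\rho$ be as in Definition \ref{def:tame} for both. By \eqref{eq:product} with cutoffs at scale $\ell$, it suffices to approximate $XY$, where $X=T(f)$, $Y=T'(g)$, the functions $f,g$ are supported in balls of radius $\ell$ about $0$, and $\|f\|_\sigma=\|g\|_\sigma=1$.

Given $a$, put $\mu=\ell^{-(a+1)/\sigma}$. By tameness there are $\beta>\rho$, independent of $\ell,f,g$, and $B_1,B_2\in\cB$ with
\[
\|X-B_1\|_\beta+\|Y-B_2\|_\beta\le Ce^{-\mu^2}.
\]
Choose $\gamma'>\gamma>\max(\beta,\sigma,\rho_0,\frac12)$ and let $k$ be as in Lemma \ref{lem:cutoff}. Then
\begin{equation}\label{eq:split}
XY-B_1B_2^k=X(Y-Y^k)+(X-B_1)Y^k+B_1(Y-B_2)^k .
\end{equation}

For arbitrary forms $X_1,Y_1$, the block $(l,m)$ of $X_1Y_1^k$ is bounded by
\[
C\|X_1\|_\beta\|Y_1\|_\beta\ e^{l^\beta+3m^\beta}\sum_{r\ge1}e^{2|r-m|^\beta}\|k\|_{C^1[r-m-2,\,r-m+2]} .
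\]
We use property 3 for $r\ge m+2$ and property 1 for the other terms. The sum is then at most $Ce^{C\mu^\gamma+Cm^\gamma}$. Hence
\[
\|X_1Y_1^k\|_{\gamma'}\le Ce^{C\mu^\gamma}\|X_1\|_\beta\|Y_1\|_\beta ,
\]
and the last two terms of \eqref{eq:split} are $O(e^{C\mu^\gamma-\mu^2})$.

By \eqref{eq:transfer} and \eqref{eq:mult}, the blocks of the first term are bounded by
\[
Ce^{l^\rho+3m^\rho}\sum_{r\ge1}e^{-c|r-m|^\sigma}\|1-k\|_{C^1[r-m-2,\,r-m+2]} .
\]
The last factor is at most $C2^{-\mu^\gamma}$ if $|r-m|\le\mu-3$, and at most $Ce^{Cm^\gamma}$ in all cases. So the first term is $O(e^{-c\mu^\sigma})$ in the norm $\|\cdot\|_{\gamma'}$. Altogether $\|XY-B_1B_2^k\|_{\gamma'}\le Ce^{-\ell^{-a}}$.

Finally, $B_1B_2^k$ is pointlike. Indeed, the block sums for $\phi(g)B_1B_2^k$, $B_1\phi(g)B_2^k$ and $B_1B_2^k\phi(g)$ converge absolutely, by $\gamma>\rho_0$ and by \eqref{eq:transfer} with an exponent above $\gamma$. So the Leibniz rule applies to $[\phi(g),B_1B_2^k]$.
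\end{proof}

\subsection{Extension to the diagonal}

We now remove the divergences scale by scale, as in the theorem of Mittag-Leffler.

\begin{theorem}\label{thm:ext}
Let $\Phi$ be a tame distribution on $M^n$, and let $\psi\in\cG(\R^{d(n-1)})$ vanish near $0$. Then $\sum_{j\in\mathbb Z}\psi(2^jz)\Phi$, which is defined off the diagonal, has a tame extension to $M^n$.
\end{theorem}
\begin{proof}
The sum over $j\le0$ vanishes near the diagonal and is tame, so let $j\ge1$. Let $\sigma$ be an order of $\Phi$ which also serves in Definition \ref{def:tame}. Fix $\sigma'>\sigma$ and the corresponding $\kappa$ in \eqref{eq:scale}. Take $g\in\cG(M)$ with $\int g=1$ and put
\[
w_j=2^{jd}g(2^jx_n)\psi(2^jz),\qquad f_y(x)=f(x_1+y,\dots,x_n+y).
\]
Then $\Phi(\psi(2^jz)f)=\int\alpha_y\Phi(w_jf_y)\,dy$.

Choose $\beta>\sigma'$ with $\beta/(1-\beta)>\kappa+1$, and let $N_j$ be the largest integer allowed in \eqref{eq:taylor} for $\ell=2^{-j}$. Let $t_jf$ be the Taylor polynomial of $f$ at $0$ of degree less than $N_j$. Taylor's formula and \eqref{eq:scale} give, for $e_p(x)=e^{ip\cdot x}$,
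\[
\|w_j(e_p-t_je_p)\|_\sigma\le C2^{jd}e^{2^{j\kappa}}e^{|p|^{\sigma'}}\frac{(C2^{-j}|p|)^{N_j}}{N_j!}.
\]
By \eqref{eq:taylor} it follows that $\|w_j(f_y-t_jf_y)\|_\sigma\le Ce^{-2^j}\|f\|_\beta$.

Similarly, $\|w_jx^\alpha\|_\sigma\le C2^{jd}e^{2^{j\kappa}}(C2^{-j})^{|\alpha|}$. Tameness with $a=\kappa+2$ therefore gives one exponent $\gamma\ge\beta$ and forms $B_{j\alpha}\in\cB$ with
\[
\|\Phi(w_jx^\alpha)-B_{j\alpha}\|_\gamma\le Ce^{-2^j}(C2^{-j})^{|\alpha|}.
\]
Define
\[
R_{jy}(f)=\Phi(w_jf_y)-\sum_{|\alpha|<N_j}\frac{\partial^\alpha f_y(0)}{\alpha!}B_{j\alpha},\qquad T(f)=\sum_{j\ge1}\int\alpha_yR_{jy}(f)\,dy .
\]
Again by \eqref{eq:taylor}, $\sum_{|\alpha|<N_j}(C2^{-j})^{|\alpha|}|\partial^\alpha f_y(0)|/\alpha!\le2\|f\|_\beta$. Hence
\begin{equation}\label{eq:Rj}
\|R_{jy}(f)\|_\gamma\le Ce^{-2^j}\|f\|_\gamma .
\end{equation}
Since $y$ ranges over a compact set independent of $j$, $T$ is a distribution. Each summand is local, so $T$ is local. The subtractions vanish if $f$ vanishes near the diagonal, so $T$ is an extension.

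It remains to prove that $T$ is tame. Let $f$ be supported in the ball of radius $\ell$. Then $R_{jy}(f)=0$ unless $|y|\le C\ell$, and $w_jf_y=0$ unless $2^{-j}\le C\ell$. For every $a$, tameness of $\Phi$ gives $\gamma'\ge\gamma$ with
\[
\dist_{\gamma'}R_{jy}(f)=\dist_{\gamma'}\Phi(w_jf_y)\le Ce^{-2^{j(a+1)}}\|f\|_\sigma .
\]
Apply Lemma \ref{lem:translate} to each $\alpha_yR_{jy}(f)$, use \eqref{eq:Rj}, and sum. For a suitable $\gamma''$ we obtain $\dist_{\gamma''}T(f)\le Ce^{-\ell^{-a}}\|f\|_\gamma$. Here $\gamma$ does not depend on $a$.
\end{proof}

\subsubsection*{Application --- time-ordered products}

Fix any finite multiplet $\Psi$ of hermitian tensor fields with components in $\cB$. A \emph{source} is a pair $f=(h,u)$ of a symmetric test tensor $h$ and a test tensor density $u$. We put
\[
T_1(f)=\tfrac12\Theta(h)+\Psi(u),\qquad S(f)=1+\sum_{n\ge1}\frac{i^n}{n!}T_n(f^{\otimes n}),
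\]
and write $T(I)$ for $T_{|I|}$ in the variables $x_i$, $i\in I$. The conditions of Epstein and Glaser are:
\begin{itemize}
\item[(T1)] $T_n$ is a symmetric local distribution;
\item[(T2)] $T_n=T(I)T(I^c)$ on $C_I=\{x:\ x_i\notin J^-(x_j)\text{ for } i\in I,\ j\notin I\}$;
\item[(T3)] $T_n$ is Lorentz covariant;
\item[(T4)] $S(f)^*S(f)=1$ at order $n$, for real $f$.
\end{itemize}

\begin{corollary}\label{cor:T}
Let $T_1,\dots,T_{n-1}$ satisfy (T1) and (T2). The set $\cT_n$ of all $T_n$ satisfying (T1) and (T2) is nonempty. It is an affine space over the space $\cN_n$ of symmetric contact terms, and its elements are tame.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:translate} and induction, $T_1,\dots,T_{n-1}$ are tame. Near any configuration, (T2) writes $T(I)$ as a product over groups of coinciding points. So by Lemma \ref{lem:borchers}, products of order less than $n$ commute when their arguments are mutually spacelike.

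On $C_I\cap C_J$ we have
\[
T(I)T(I^c)=T(I\cap J)\,T(I\cap J^c)\,T(I^c\cap J)\,T(I^c\cap J^c),
\]
and the two middle factors commute. Hence, as in \cite{BF}, the products $T(I)T(I^c)$ for proper nonempty $I$ glue together on $\bigcup_IC_I$, which is the complement of the diagonal.

Let $\theta\in\cG$ equal $1$ near $0$, and write $\theta(z)-\theta(2z)=\sum_I\psi_I(z)$ with $\supp\psi_I\subset C_I$. The glued distribution is $\sum_I\sum_j\psi_I(2^jz)T(I)T(I^c)$. By Proposition \ref{prop:product} and Theorem \ref{thm:ext} it has a tame extension, which we symmetrize. Any other element of $\cT_n$ differs from it by a contact term.
\end{proof}

\section{Lorentz covariance}\label{sec:lorentz}

For numerical distributions the counterterms form a finite dimensional space, and Lorentz covariance is restored by a polynomial in the Casimir operator \cite{DF,BaWr}. Our spaces $\cN_n$ are infinite dimensional. Instead we use the principle that locality and the spectrum condition force analyticity in the Lorentz group. For vacuum expectation values this goes back to Streater \cite{Streater} and to Bros, Epstein and Glaser \cite{BEG}. We need it with operator bounds.

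\subsection{Complex boosts}

Let $\Sigma=\{0\le\Im s\le\pi\}$ and $\Sigma_R=\Sigma\cap\{|\Re s|\le R\}$. The next lemma is a boundary cross theorem, proved by the usual method of Carleman and Gonchar, cf.\ \cite{JP}.

\begin{lemma}\label{lem:cross}
Let $E=\{\Im u\ge0,\ c\le|u|\le1/c\}$, $E_\pm=E\cap\R_\pm$, and let $K$ be a compact subset of the interior of $E^2$. There is $R$ with the following property. Let $G(s,u,v)$ be continuous and bounded by $1$ on the union of
\[
(\Sigma_R\cap\partial\Sigma)\times E^2\qquad\text{and}\qquad\Sigma_R\times E_+\times E_-,
\]
holomorphic in $(u,v)$ on the first set and in $s$ on the second. Then $G$ extends continuously from $s\in\partial\Sigma$ to $\Sigma_1\times K$, holomorphically in the interior, with $|G|\le C/\sin\Im s$.
\end{lemma}
\begin{proof}
Let $\chi$ be holomorphic inside $\Sigma_R$, with $\Re\chi=0$ on the horizontal sides $\Gamma$ and $\Re\chi=1$ on the vertical sides. It has logarithmic singularities at the corners. It extends across $\Gamma$ by reflection, with $\Re\chi<0$ outside $\Sigma$. For $N\ge0$, $|\Re s|\le2$ and $s\notin\Gamma$ in a neighbourhood of $\Sigma$, put
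\[
G_N(s,u,v)=\frac1{2\pi i}\int_\Gamma e^{N(\chi(s)-\chi(t))}G(t,u,v)\frac{dt}{t-s}.
\]
The derivative $\partial_NG_N$ is holomorphic across $\Gamma$ and bounded by $Ce^{N\Re\chi(s)}$. For $(u,v)\in E_+\times E_-$, Cauchy's theorem moves its contour to the vertical sides, which gains a factor $e^{-N}$. By the two constants theorem, applied in $u$ and then in $v$, we gain a factor $e^{-\delta N}$ on $K$. Here $\delta>0$ does not depend on $R$.

Take $R$ so large that $\Re\chi<\delta/2$ for $|\Re s|\le2$. Then $G_N$ converges, and its limit is the Cauchy integral $G_0$ plus a bounded function holomorphic across $\Gamma$. The limit vanishes outside $\Sigma$. By the jump formula its boundary value from inside is $G$.
\end{proof}

\begin{theorem}\label{thm:boost}
For every $\rho$ there are $\beta$ and $C$ such that for $B\in\cB^\rho$ the function $B_s=U_sBU_s^{-1}$ extends holomorphically to $|s|<1$, with values in $\cB^\beta$ and $\|B_s\|_\beta\le C\|B\|_\rho$.
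\end{theorem}
\begin{proof}
For real $s$ put $B_{s+i\pi}=(JB_sJ)^*$. Fix $\sigma>\rho$ and let $\kappa$ be as in \eqref{eq:scale}. Let $P_1=H-P^1$ and $P_2=H+P^1$. Take $\vartheta\ge0$ in $\cG(\R)$, supported in $[1,2]$ and of integral $1$, and set
\[
b(w)=\int\vartheta(t)e^{itw}dt,\qquad D(u,v)=b(uP_1)\,b(vP_2)\qquad(\Im u,\Im v\ge0).
\]
Since $|b(w)|\le Ce^{-|w|^\sigma}$ for $\Im w\ge0$ and $\max(P_1,P_2)\ge H$, \eqref{eq:scale} gives
\begin{equation}\label{eq:bdry}
\|D(v,u)B_sD(u,v)\|\le C\|B\|_\rho\exp\big(2(e^{|\Re s|}/\lambda)^\kappa\big)\qquad(s\in\partial\Sigma,\ |u|,|v|\ge\lambda).
\end{equation}
For $A,A'\in\cP(W)$ and $s\in\partial\Sigma$ define
\[
G(s,u,v)=\bra A\Omega,D(v,u)B_sD(u,v)A'\Omega\ket .
\]

\emph{Step 1: real $u>0>v$.} In this case $D(u,v)$ and $D(v,u)^*$ are averages of translations which map $W$ into itself. Thus $D(v,u)^*A\Omega=A_1\Omega$ and $D(u,v)A'\Omega=A_2\Omega$ with $A_1,A_2\in\cP(W)$. Put $F=A_2^*A_1$. The forms $B_s$, $s\in\partial\Sigma$, commute with $\cP(W)$. So (A2) gives, on both lines of $\partial\Sigma$,
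\[
G(s,u,v)=\bra U_{-\bar s}F\Omega,B\Omega\ket .
\]
We use this formula to extend $G$ holomorphically to $\Sigma$.

To estimate it, let $|u|$ and $|v|$ be comparable to $\lambda$. Moving $P_1$ or $P_2$ through $U_s$ produces a factor $e^{\pm s}$. Its commutator with $F$ falls on $\vartheta$ as a derivative and produces a factor $C/\lambda$. Moreover $\|U_sF'\Omega\|\le\max(\|F'\Omega\|,\|F'^*\Omega\|)$ for $F'\in\cP(W)$ and $s\in\Sigma$. Products of translates of $A$, $A'$ and their adjoints are bounded on $\Omega$ uniformly in the translations, by \eqref{eq:transfer}. Therefore
\[
\|H^NU_sF\Omega\|\le C\big(Ce^{|\Re s|}\lambda^{-1}N^{1/\sigma}\big)^N .
\]
By \eqref{eq:scale} this implies
\begin{equation}\label{eq:apriori}
|G(s,u,v)|\le C\exp\big(C(e^{|\Re s|}/\lambda)^\kappa\big),
\end{equation}
where the constants may depend on $A$, $A'$ and $B$.

\emph{Step 2: complex $u,v$.} Apply Lemma \ref{lem:cross} to $G(s_0+s,\lambda u,\lambda v)$ for all real $s_0$ and all $\lambda>0$. The local extensions agree, since they have the same boundary values. So $G$ extends to $s\in\Sigma$ and $\Im u,\Im v>0$. For $(u,v)/\lambda$ in a compact set, it satisfies \eqref{eq:apriori} with an additional factor $1/\sin\Im s$.

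\emph{Step 3: a bound independent of $A$ and $A'$.} Choose $\tau\in(0,1)$ with $(1-\tau)\kappa\le\frac12$. Given $0<L\le1$ and $s_*=s_0+i\theta\in\Sigma_1$, put
\[
L(s)=L\,\frac{\cosh\big(\tau(s-s_0-i\pi/2)\big)}{\cos\big(\tau(\theta-\pi/2)\big)} .
\]
Then $L(s_*)=L$, $|\arg L(s)|\le\tau\pi/2$ on $\Sigma$, and $|L(s)|$ is comparable to $Le^{\tau|\Re s|}$. By Step 2,
\[
\log|G(s,iL(s),iL(s))|\le Ce^{|\Re s|/2}-\log\sin\Im s .
\]
This is below the critical growth for a strip of width $\pi$, and the last term is integrable across the strip. So the Phragm\'en--Lindel\"of principle applies. On $\partial\Sigma$ we use \eqref{eq:bdry}, and obtain
\[
|G(s_*,iL,iL)|\le C\|B\|_\rho\,e^{CL^{-\kappa}}\|A\Omega\|\,\|A'\Omega\|,
\]
where now $C$ does not depend on $A$, $A'$, $B$, $L$ or $s_*$.

\emph{Step 4.} By cyclicity, $D(iL,iL)B_sD(iL,iL)$ extends to a weakly continuous family of bounded operators on $\Sigma_1$, holomorphic inside. Since $D(iL,iL)\ge e^{-4LH}$, this defines forms $B_s$. They are independent of $L$ by uniqueness of the continuation, and
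\[
\|(B_s)_{lm}\|\le C\|B\|_\rho\exp\big(4L(l+m)+CL^{-\kappa}\big).
\]
Choosing $L=(l+m)^{-1/(1+\kappa)}$ gives $\|B_s\|_\beta\le C\|B\|_\rho$ for $\beta>\kappa/(1+\kappa)$.

A rotation by $\pi$ reverses $s$, so the same holds for $\Im s\le0$. The two extensions fit together by Morera's theorem. The identities $[\phi(g),B_s]=0$ hold for real $s$, and hence for complex $s$.
\end{proof}

\subsection{Invariant extensions}

Suppose that $T_1,\dots,T_{n-1}$ satisfy (T1)--(T4). The Lorentz group then acts on $\cT_n$ by $(\Lambda T)(f)=U(\Lambda)T(\Lambda^{-1}f)U(\Lambda)^{-1}$. Passing from $S$ to $(S^*)^{-1}$ defines a real-affine involution $\iota$ of $\cT_n$. It commutes with the Lorentz group, and its fixed points are the solutions of (T4).

\begin{proposition}\label{prop:average}
Let $\cW\subset\cT_n$ be nonempty, defined by affine equations on matrix elements, and invariant under the Lorentz group and $\iota$. Then some element of $\cW$ satisfies (T3) and (T4).
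\end{proposition}
\begin{proof}
Fix $T\in\cW$. The Lorentz group acts linearly on $\cV=\C\oplus\cN_n$, where $(1,Z)$ stands for $T+Z$. By Lemma \ref{lem:contact}, $\cV$ is an increasing union of Banach spaces $\cV^\beta$, normed by $\sup_pe^{-|p|^\beta}\|\hat Z(p)\|_\beta$ on the second summand.

Let $\Lambda_s$ be any one-parameter group conjugate to the boosts above. It acts on symbols through their values, the variable $p$, and finitely many indices. By Theorem \ref{thm:boost}, its action on $\cN_n$ extends holomorphically to $|s|<1$, with a loss in $\beta$. The contact terms $c(s)=\Lambda_sT-T$ satisfy $c(s+t)=c(s)+\Lambda_sc(t)$. Integrating over $t\in[0,1]$ gives
\[
c(s)=\bar c-\Lambda_s\bar c+\int_0^s\Lambda_tc(1)\,dt,\qquad\bar c=\int_0^1c(t)\,dt\in\cN_n .
\]
So $\Lambda_s$ extends to a holomorphic family of bounded maps $\cV^\beta\to\cV^{\beta'}$ for $|s|<1$.

The generators of such groups span the Lorentz algebra. Coordinates of the second kind therefore define maps $\pi(\Lambda)$ of $\cV$, holomorphic in $\Lambda$ near $1\in\mathrm{Spin}(d,\C)$. By analytic continuation they form a local homomorphism. It extends to the whole group, which is simply connected.

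The orbit of $(1,0)$ is locally holomorphic with values in some $\cV^\beta$. It stays in $\cW$, by analytic continuation of the defining equations. Its average over the compact group $\mathrm{Spin}(d)$ lies in $\cW$, and is invariant under $\mathrm{Spin}(d,\C)$ by holomorphy. Call this average $T'$. Then $\frac12(T'+\iota T')$ has the required properties.
\end{proof}

\section{On-shell extension for the stress tensor}\label{sec:ward}

\subsection{The anomaly}

A test vector field $\xi$ acts on $(\eta+h,u)$ by the Lie derivative. On functionals it acts by
\[
(X_\xi S)(f)=S'(f)(\cK\xi+L_\xi f),\qquad[X_\xi,X_\zeta]=-X_{[\xi,\zeta]} .
\]
We call $S$ \emph{generally covariant} if $X_\xi S=0$ for all $\xi$. At order $n$ this is the Ward identity
\begin{equation}\tag{W}
\fa(\xi,f_2,\dots,f_n):=T_n(\cK\xi,f_2,\dots,f_n)-i\sum_{j=2}^nT_{n-1}(f_2,\dots,L_\xi f_j,\dots,f_n)=0 .
\end{equation}
For $n=1$ it expresses the conservation of $\Theta$.

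\begin{lemma}\label{lem:anomaly}
Let $n\ge2$, let $T_1,\dots,T_{n-1}$ satisfy (T1)--(T4) and (W), and let $T_n\in\cT_n$. Then:
\begin{enumerate}
\item $\fa$ is a contact term;
\item $\fa(\xi,f_2,\dots,f_n)=0$ for $\xi\in\fp$;
\item $\fa(\xi,\cK\zeta,f_3,\dots,f_n)=\fa(\zeta,\cK\xi,f_3,\dots,f_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. On $C_I$, condition (T2) writes $\fa$ as the product of a time-ordered product and the left hand side of (W) at a lower order. So $\fa$ vanishes there.

2. By part 1 we may replace $\xi$ by $\xi'$ as in \eqref{eq:hxi}, where $\cO$ contains the supports of the $f_j$. Put $F=f_2\otimes\dots\otimes f_n$. The tensor $h_\xi$ vanishes near $J^-(\cO)$, and $\cK\xi'-h_\xi$ vanishes near $J^+(\cO)$. By (T2) and $T_1(\cK\xi')=0$,
\[
T_n(\cK\xi'\otimes F)=[q_\xi,T_{n-1}(F)].
\]
By (T3) and Lemma \ref{lem:noether}, this equals $iT_{n-1}(L_\xi F)$.

3. This is the consistency condition of Wess and Zumino \cite{WZ}. The series $X_\xi S$ starts in degree $n-1$. Take the part of degree $n-2$ in $X_\xi X_\zeta S-X_\zeta X_\xi S=-X_{[\xi,\zeta]}S$.
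\end{proof}

It is convenient to replace $\cK$ by an exterior derivative, using the classical prolongation of the Killing equation. For a $\fp$-valued function $\eps$ and a $\fp$-valued one-form $a$ put
\[
(\pi\eps)(y)=\eps(y)(y),\qquad(\pi a)_{\mu\nu}(y)=a_\mu(y)(y)_\nu+a_\nu(y)(y)_\mu ,
\]
where the second $y$ is the point at which the Killing field is evaluated. In the other direction put
\begin{align*}
(\mathsf j\xi)(y)(x)_\nu&=\xi_\nu(y)+\tfrac12(x-y)^\mu(\partial_\mu\xi_\nu-\partial_\nu\xi_\mu)(y),\\
(\mathsf jh)_\lambda(y)(x)_\nu&=\tfrac12h_{\lambda\nu}(y)+\tfrac12(x-y)^\mu(\partial_\mu h_{\lambda\nu}-\partial_\nu h_{\lambda\mu})(y).
\end{align*}
These maps are Poincar\'e covariant, and differentiation gives
\begin{equation}\label{eq:retract}
\pi\,d=\cK\,\pi,\qquad d\,\mathsf j=\mathsf j\,\cK,\qquad\pi\,\mathsf j=\mathrm{id}.
\end{equation}
The two-form $d\,\mathsf jh$ is the linearized curvature of $\eta+h$.

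\subsection{Descent}

Let $R$ be a finite dimensional space on which translations act by unipotent maps $\tau_y$. We need $R=\fp^{\otimes r}$ and the symmetric powers $S^r\fp$. An \emph{$R$-contact term} is defined like a contact term, except that the test functions take values in $R$ and translations act on these values too. We suppress the factor $R$ in the notation.

An $R$-contact term whose only argument is a $(d-q)$-form $\varphi$ is written $\int\varphi\wedge\omega$. By Lemma \ref{lem:contact}, such $q$-form fields $\omega$ make up a complex $\cB\otimes\Lambda^q\otimes R^*$ under the exterior derivative. We denote its cohomology by $H^q(R)$, with $H^q(R)=0$ for $q<0$.

The splitting $\cB=\C1\oplus\cB_0$, where $\cB_0$ consists of the forms with vanishing vacuum expectation value, splits this complex. Let
\[
\cH^q=H^q(\cB_0\otimes\Lambda^\bullet,d)
\]
be the space of closed local $q$-form fields with components in $\cB_0$, modulo those with a local potential. For $0<q\le d-2$ its elements are the conserved currents of higher form symmetries.

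We call a contact term \emph{closed} in one of its arguments if it vanishes whenever that argument is exact or, in form degree zero, constant.

\begin{lemma}\label{lem:koszul}
Let the $R$-contact term $Z$ be closed in its $i$-th argument $\varphi$, and choose another argument $b\ne i$, called the base. Then $Z(\dots\varphi\dots)=Y(\dots d\varphi\dots)$ for an $R$-contact term $Y$ which is closed in every argument $j\ne i,b$ in which $Z$ is closed.
\end{lemma}
\begin{proof}
Multiplying the test functions by $\tau_{x_b}$ turns $Z$ into an ordinary contact term, and commutes with derivatives in the variables $x_j$, $j\neq b$. Take its symbol with $x_b$ in place of $x_n$. The exterior derivative in the argument $j\ne b$ becomes $ip_j\wedge$.

Regard $\hat Z$ as a holomorphic differential form in $p_i$. Closedness says that its contraction with the Euler field $E=p_i\cdot\partial_{p_i}$ vanishes or, in degree zero, that $\hat Z=0$ at $p_i=0$. By Cartan's formula,
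\[
\hat Z=E\,\lrcorner\ d_{p_i}\int_0^1m_t^*\hat Z\,\frac{dt}t,\qquad m_t(p_i)=tp_i .
\]
This gives $\hat Y$. The formula preserves entire functions of order less than one, and commutes with the conditions in the other variables $p_j$.
\end{proof}

The next lemma adapts the covariant Poincar\'e lemma of local BRST cohomology \cite{BDK,BBH}. Consider $R$-contact terms $Z(a_1,\dots,a_m;\varphi)$, where the $a_i$ are one-forms and $\varphi$ is a $p$-form. For $(m,p)\neq(0,0)$ let $H_m^p$ be the space of those which are closed in all arguments, modulo the terms $Y(a_1,\dots,a_m;d\varphi)$ with $Y$ closed in all $a_i$. Thus $H_0^p=H^{d-p}(R)$.

\begin{lemma}\label{lem:descent}
For $m\ge1$ and $p\ge0$, the map $Z'\mapsto Z'(a_1,\dots,a_{m-1};da_m\wedge\varphi)$ is an isomorphism from $H_{m-1}^{p+2}$ to $H_m^p$.
\end{lemma}
\begin{proof}
The map is clearly well defined. We write $a=a_m$ and omit $a_1,\dots,a_{m-1}$. Each time we apply Lemma \ref{lem:koszul} to one of the two displayed arguments, we take the other as the base. So all terms remain closed in the omitted arguments.

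To prove surjectivity, write $Z(a;\varphi)=Y(a;d\varphi)$. Since $Z$ is closed in $a$, the term $Y(d\eps;\chi)$ is closed in $\chi$, and so equals $Y_1(\eps;d\chi)$. Put $Z'(\psi)=Y_1(1;\psi)$. It is closed, because $Z'(d\chi)=Y(0;\chi)=0$. The difference $Y_1(\eps;\psi)-Z'(\eps\psi)$ vanishes for constant $\eps$, and so equals $V(d\eps;\psi)$. Now put
\[
\tilde Y(a;\chi)=Y(a;\chi)+Z'(a\wedge\chi)-V(a;d\chi).
\]
Then $\tilde Y(d\eps;\chi)=Z'(d(\eps\chi))=0$, and
\[
Z(a;\varphi)=\tilde Y(a;d\varphi)-Z'(da\wedge\varphi).
\]

To prove injectivity, suppose $Z'(da\wedge\varphi)=Y(a;d\varphi)$ with $Y$ closed in $a$. Then $Y(a;\chi)-Z'(a\wedge\chi)$ is closed in $\chi$, and so equals $V(a;d\chi)$. Setting $a=d\eps$ gives $Z'(\eps\,d\chi)=V(d\eps;d\chi)$. Hence $Z'(\eps\psi)-V(d\eps;\psi)=V_1(\eps;d\psi)$ for some $V_1$. Setting $\eps=1$ gives $Z'(\psi)=V_1(1;d\psi)$.
\end{proof}

Consider families $(\fa_1,\dots,\fa_r)$ of $R$-contact terms with $n\ge r$ arguments. The $i$-th argument of $\fa_i$ is a function $\eps$, the others among the first $r$ are one-forms, and the last $n-r$ are sources $u$. The family is a \emph{cocycle} if each $\fa_i$ vanishes for constant $\eps$ and
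\[
\fa_i(\dots\eps\dots d\eps'\dots)=\fa_j(\dots d\eps\dots\eps'\dots)\qquad(i<j),
\]
where the arguments $i$ and $j$ are displayed. It is a \emph{coboundary} if there is one $Z$ with $\fa_i=Z(\dots d\eps\dots)$ for all $i$. For $r=n$ and a closed $(d+2-2n)$-form field $\omega$, let $c_i(\omega)$ be the cocycle whose only nonzero member is
\[
\fa_i=\int\eps\,\bigwedge_{j\ne i}da_j\wedge\omega .
\]

\begin{proposition}\label{prop:cohom}
Let $n\ge2$. If $r<n$, every cocycle is a coboundary. If $r=n$, the map $\omega\mapsto c_i(\omega)$ is an isomorphism from $H^{d+2-2n}(R)$ to the space of cocycles modulo coboundaries, and it does not depend on $i$.
\end{proposition}
\begin{proof}
Take the $n$-th argument as the base. Suppose $\fa_1=\dots=\fa_{i-1}=0$ for some $i\le r$ with $i<n$. Then $\fa_i$ is closed in its first $i$ arguments. By Lemma \ref{lem:koszul}, $\fa_i=Z(\dots d\eps\dots)$ with $Z$ closed in the first $i-1$ arguments. Subtracting the coboundary of $Z$ removes $\fa_i$ and leaves the earlier members zero. This settles the case $r<n$.

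For $r=n$ we are left with $\fa_n$, which is closed in all arguments. Such a cocycle is a coboundary exactly when $\fa_n$ vanishes in $H_{n-1}^0$. By Lemma \ref{lem:descent}, $c_n$ identifies $H^{d+2-2n}(R)=H_0^{2n-2}$ with $H_{n-1}^0$.

Finally, $c_n(\omega)-c_i(\omega)$ is the coboundary of $\int a_i\wedge a_n\wedge\bigwedge_{j\ne i,n}da_j\wedge\omega$.
\end{proof}

It remains to treat the multiples of the identity in $\cB$.

\begin{lemma}\label{lem:cnumber}
Let $q=d+2-2n$. The Lorentz invariant cohomology of the numerical complex $\Lambda^\bullet\otimes(S^n\fp)^*$ vanishes in degree $q$ if $q>0$. If $q=0$, it consists of the polynomials in $\tr\lambda^2,\tr\lambda^4,\dots$ which are homogeneous of degree $n$ in $\lambda$.
\end{lemma}
\begin{proof}
By complete reducibility we may restrict to invariant cochains. These are invariant polynomials in the components $\lambda,a$ of a Killing field and in the anticommuting vector $e=dx$. The differential is given by $da=\lambda e$ and $d\lambda=de=0$. Give $e$ the weight $1$, and give $a$ and $\lambda$ the weight $2$. Then $d$ raises the weight by one, and our cochains have weight $d+2$.

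By the first fundamental theorem of invariant theory \cite{Weyl}, the invariants are spanned by complete contractions with no Levi-Civita tensor $\epsilon$ or with one. These two types form complementary subcomplexes.

The first type is generated by $\tr\lambda^{2k}$ and
\[
A_k=a\cdot\lambda^{2k}a,\qquad B_k=a\cdot\lambda^ke,\qquad C_k=e\cdot\lambda^{2k+1}e .
\]
An invariant of weight at most $d+3$ has at most $d+3\le2d$ vector indices. By the second fundamental theorem there are no relations in this range. Since $dA_k=2B_{2k+1}$ and $dB_{2k}=-C_k$, only polynomials in the traces survive in cohomology.

In an invariant of the second type, the indices of $\epsilon$ are contracted with vectors $\lambda^ke$ or $\lambda^ka$, or with matrices $\lambda^{2k+1}$. Their weights exceed the number of indices they occupy by $2k$, $2k+1$ and $4k$ respectively. Any further factor has weight at least $3$. The total excess must be $2$, and two vectors $a$ give zero. So the invariant is a multiple of
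\[
\epsilon(\lambda e,e,\dots,e,\lambda,\dots,\lambda)=d\,\epsilon(a,e,\dots,e,\lambda,\dots,\lambda).\qedhere
\]
\end{proof}

\subsection{Existence of generally covariant extensions}

\begin{theorem}\label{thm:main}
Let $d\geq3$ and assume (A1)--(A3). Let $n\ge2$, and let $T_1,\dots,T_{n-1}$ satisfy (T1)--(T4) and (W). Their restrictions to $u=0$ determine a class
\[
o_n\in H^{d+2-2n}(S^n\fp)
\]
such that the following statements are equivalent:
\begin{enumerate}
\item[a)] there is $T_n$ satisfying (T1)--(T4) and (W);
\item[b)] there is $T_n$ satisfying (T1) and (T2), for which (W) holds at $u=0$;
\item[c)] $o_n=0$.
\end{enumerate}
Moreover, $o_n=0$ in each of the following cases:
\begin{enumerate}
\item[1)] $2n>d+2$;
\item[2)] $2n<d+2$ and $\cH^{d+2-2n}=0$;
\item[3)] $2n=d+2$ and $d\equiv0\pmod4$.
\end{enumerate}
If $2n=d+2$ and $d\equiv2\pmod4$, then $o_n$ is a numerical polynomial in the traces $\tr\lambda^{2k}$.
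\end{theorem}
\begin{proof}
By Corollary \ref{cor:T} we can choose $T_n\in\cT_n$. Consider the component of $\fa$ which has $n-r$ arguments $u$. Place $\xi$ in each of the first $r$ positions in turn, and compose these $r$ arguments with $\pi$. By Lemma \ref{lem:anomaly} and \eqref{eq:retract} we obtain a symmetric cocycle with $R=\fp^{\otimes r}$.

If this cocycle is the coboundary of $Z$, we may symmetrize $Z$. Subtracting the contact term $Z(\mathsf jh_1,\dots,\mathsf jh_r,u,\dots,u)$ from the corresponding component of $T_n$ then removes this component of $\fa$, by \eqref{eq:retract}. Conversely, any change of $T_n$ within $\cT_n$ changes the cocycle by a coboundary.

By Proposition \ref{prop:cohom}, all components with $r<n$ can be removed. The component with $r=n$ defines a class in $H^{d+2-2n}(\fp^{\otimes n})$ which is independent of $T_n$. It is invariant under permutations, since the isomorphism of Proposition \ref{prop:cohom} does not depend on $i$. We call it $o_n$.

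We have shown that b) implies c), and that c) implies that the set $\cW\subset\cT_n$ of solutions of (W) is nonempty. This set is Lorentz invariant. It is invariant under $\iota$, since $X_\xi S=0$ implies $X_\xi(S^*)^{-1}=0$ to the same order. So Proposition \ref{prop:average} gives a). That a) implies b) is clear.

Put $q=d+2-2n$. Case 1) is the case $q<0$. For $q\ge0$, split $o_n$ according to $\cB=\C1\oplus\cB_0$. The class $o_n$ is Lorentz invariant, because $T_n$ and $\Lambda T_n$ define the same class. Its numerical part is therefore described by Lemma \ref{lem:cnumber}. It vanishes unless $q=0$ and $n$ is even, which means $d\equiv2\pmod4$.

The module $S^n\fp$ has a filtration on whose quotients translations act trivially. By the long exact sequences, the part of $o_n$ with values in $\cB_0$ vanishes if $\cH^q=0$.

It remains to note that $\cH^0=0$. A translation invariant $B\in\cB_0$ equals $B(g)$ whenever $\int g=1$, so it is an operator. It commutes with $\cP(M)$, and $B\Omega=0$ by uniqueness of the vacuum. Hence $B=0$.
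\end{proof}

Induction on $n$ now gives the answer to the problem stated in the introduction.

\begin{corollary}\label{cor:main}
Assume (A1)--(A3), and call $S$ a \emph{solution} if it is causal, unitary, Poincar\'e covariant and generally covariant, that is, if it satisfies (T1)--(T4) and (W).
\begin{enumerate}
\item Every solution up to order $\lfloor d/2\rfloor+1$ extends to a solution to all orders.
\item If $d\not\equiv2\pmod4$ and $\cH^q=0$ for all positive $q\in\{d-2,d-4,\dots\}$, then a solution to all orders exists.
\item For $d=3$ and $d=4$, a solution to all orders exists if and only if $o_2=0$. For a given theory this class depends only on $\Theta$. It vanishes if $\cH^{d-2}=0$.
\end{enumerate}
\end{corollary}

Given a solution, Bogoliubov's formula defines the fields in the metric $g=\eta+h$:
\[
\tfrac12\Theta_g(h')+\Psi_g(u)=-i\,S(h,0)^{-1}\frac{d}{dt}S(h+th',tu)\Big|_{t=0}.
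\]
They are formal power series in $h$ whose coefficients are operators on $\cD$. As usual \cite{EG,BF}, (T2) and (T4) imply that they are hermitian, depend on $h$ only in their causal past, and commute at spacelike separation. The identity (W) says that they transform covariantly under infinitesimal diffeomorphisms, and that $\Theta_g(L_\xi g)=0$. In other words, $\nabla_\mu\Theta_g^{\mu\nu}=0$ to all orders.

\begin{remark}
Suppose a compact group of unitaries commutes with $U$, fixes $\Omega$ and $\Theta$, and preserves each $\cP(V)$. Averaging over it shows that $o_2$ has a representative with invariant components. In part 3 of the corollary it is then enough that the \emph{invariant} closed $(d-2)$-forms in $\cB_0$ have local potentials. For example, a Maxwell field which is odd under charge conjugation causes no obstruction.
\end{remark}

\begin{remark}
If $\omega$ represents $o_n$, the anomaly can be brought to a multiple of
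\[
\int\omega(\mathsf j\xi,d\,\mathsf jh,\dots,d\,\mathsf jh).
\]
For $2n=d+2$ this is the leading term of the gravitational anomalies of \cite{AGW}. For $d=4$ and $n=2$, the choice $\omega=\tr(\lambda^2)F$ with a closed two-form field $F$ gives the operator-valued variation found by C\'ordova, Dumitrescu and Intriligator \cite{CDI} in chiral abelian gauge theories with Poincar\'e 2-group symmetry. So one should not expect to drop the condition $o_2=0$ on algebraic grounds. We do not know a Wightman theory in which it fails.
\end{remark}

\section{Outlook}\label{sec:outlook}

We have reduced the coupling of a Wightman theory to a background metric to finitely many conditions, and to a single one in three and four dimensions.

When $o_2\ne0$, the examples of \cite{CDI} suggest that covariance can be restored by a background two-form with a Green--Schwarz transformation law. The methods of Sections \ref{sec:ext} and \ref{sec:lorentz} allow such additional sources, but Proposition \ref{prop:cohom} would have to be extended to gauge fields of higher degree. Spinor fields and the case $d=2$ also remain to be treated.

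The main question left open is the passage from formal power series to actual metrics. It requires control of the deformed light cones, which are invisible at any finite order in $h$.

\end{document}
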